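\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Dsg}{{\rm D}_{\rm sg}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}

\begin{document}

\title[Tor over Artinian complete intersections]{Tor over Artinian complete intersections and modules over exterior algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

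\begin{abstract}
Given a field $k$ and an integer $c \ge 1$, we construct an Artinian complete intersection $R$ and a cyclic $R$-module $M$ such that the groups $\Tor^R_{>0}(M,N)$, for varying $N$, realize the Tor groups of all suitably normalized finite dg modules over the exterior algebra on $c$ generators. This determines the sequences which occur as the lengths of Tor over Artinian complete intersections over $k$.

As a consequence, Tor is not rigid over Artinian complete intersections. It can vanish in any prescribed number of consecutive degrees without vanishing afterwards, even for graded modules, and the known bound for this number in terms of complexity is optimal. In embedding dimension five, we obtain two modules whose Tor is zero in every odd degree and non-zero in every even degree.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:Intro}

Over a regular local ring, the vanishing of Tor obeys a simple rule. If $M$ and $N$ are finitely generated modules and $\Tor_i(M,N) = 0$ for some $i$, then $\Tor_j(M,N) = 0$ for all $j \ge i$. This property, known as the rigidity of Tor, was proven by Auslander \cite{Auslander} and Lichtenbaum \cite{Lichtenbaum}.

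The rule already breaks down for the two branches of a node. What survives over a complete intersection of codimension $e$ is a theorem of Murthy \cite{Murthy}: the vanishing of $e+1$ consecutive Tor groups forces that of the later ones. Jorgensen \cite{Jorgensen} refined this by bringing in the complexity of $M$, and Bergh and Jorgensen \cite{BJ} showed that the resulting bound is sharp. Their examples, like the node, have positive dimension and involve modules supported on different components.

In dimension zero, this source of examples disappears, and there is evidence that rigidity comes back. It holds over Artinian hypersurfaces (see \cite{HW}). It also holds over the modular group algebra of a finite abelian $p$-group $G$, which is an Artinian complete intersection of arbitrary codimension. Indeed, one then has $\Tor_i(M,N) = H_i(G, M \otimes_k N)$, and one vanishing with $i \ge 1$ makes $M \otimes_k N$ free. Over any Artinian complete intersection, the general bound can be improved by one: if $M$ has complexity $r \ge 1$, then the vanishing of $r$ consecutive positive Tor groups implies that of all of them. We refer to Bergh \cite{Bergh} for this statement, to \cite{BJ} and \cite{CD} for closely related results, and to Dao's survey \cite{Dao} for the subject as a whole. The following question is left open by these works.

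\begin{ques}\label{ques:Main}
Is Tor rigid over every Artinian local complete intersection? If not, how many consecutive vanishings are needed, and which sequences occur as the lengths of $\Tor_i(M,N)$?
\end{ques}

Rigidity is known to fail over Artinian Gorenstein rings, by Jorgensen and \c{S}ega \cite{JS}, but their rings are not complete intersections. In this paper, we answer all parts of Question~\ref{ques:Main} for algebras over an arbitrary field $k$. The results are as follows.

\subsection{Failure of rigidity}
Our first result says that no fixed number of vanishing Tor groups is enough.

\begin{thm}[see Theorem~\ref{thm:gap}]\label{thm:Intro-1}
For every $c \ge 1$, there are an Artinian complete intersection $R$ over $k$ of embedding dimension $3c+2$, a cyclic $R$-module $M$ of complexity $c+1$ and an $R$-module $N$ such that, for $i \ge 1$,
\[
\Tor^R_i(M,N) \neq 0 \quad \Longleftrightarrow \quad i \in \{c+1, c+3, c+5, \ldots\}.
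\]
\end{thm}

The bound of \cite{Bergh} is therefore optimal for every complexity $r \ge 2$. For $c = 1$, all the odd Tor groups vanish and none of the even ones does.

\subsection{Graded modules}
The vanishing of all odd Tor groups alone cannot happen for graded modules (see Remark~\ref{remk:graded}). Long gaps, however, persist.

\begin{thm}[see Theorem~\ref{thm:graded}]\label{thm:Intro-2}
For every $c \ge 1$, there are a standard graded Artinian complete intersection $R$ over $k$ and graded $R$-modules $M$ and $N$ such that $\Tor^R_i(M,N)$ is zero for $1 \le i \le c$ and non-zero for all $i > c$.
\end{thm}

\subsection{Growth of Tor and Ext}
By a theorem of Gulliksen \cite{Gulliksen}, $\Ext^*_R(M,N)$ is finitely generated over a polynomial ring of cohomology operators of degree two. The lengths of the even and of the odd Tor groups are thus eventually given by two polynomials. When $N = k$, Avramov \cite{Avramov} proved that these have the same leading term. For general $N$, they turn out to be unrelated.

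\begin{thm}[see Theorems~\ref{thm:poly} and \ref{thm:Ext}]\label{thm:Intro-3}
The ring $R$ and the module $M$ of Theorem~\ref{thm:Intro-1} have the following properties.
\begin{enumerate}
\item Let $p_0$ and $p_1$ be integer-valued polynomials of degree less than $c$, each of which is zero or has positive leading coefficient. Then there is an $R$-module $N$ such that $\Tor^R_{2j}(M,N)$ has length $p_0(j)$ and $\Tor^R_{2j+1}(M,N)$ has length $p_1(j)$ for $j \gg 0$.
\item There are cohomology operators $\chi_1, \ldots, \chi_c$ of $R$ such that every finitely generated graded $k[\chi_1, \ldots, \chi_c]$-module agrees in large degrees with $\Ext^*_R(M,N)$ for some $N$.
\end{enumerate}
\end{thm}

The second part may be compared with \cite{AI-1}, where Avramov and Iyengar prescribe the support of the Ext module.

\subsection{The realization theorem}
Theorems~\ref{thm:Intro-1} and \ref{thm:Intro-3} come from one construction, which also settles the last part of Question~\ref{ques:Main}. Let $\Lambda_c$ be the exterior algebra over $k$ on $c$ generators of homological degree one.

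\begin{thm}[see Theorems~\ref{thm:Main} and \ref{thm:class}]\label{thm:Intro-4}
For a sequence of integers $(t_i)_{i \ge 1}$, the following are equivalent.
\begin{enumerate}
\item There are an Artinian complete intersection $R$ over $k$ and $R$-modules $M$ and $N$ such that $\Tor^R_i(M,N)$ has length $t_i$ for all $i \ge 1$.
\item There are an integer $c \ge 1$ and a finite-dimensional dg $\Lambda_c$-module $V$, with $H_j(V) = 0$ for $j > c$, such that $\dim_k \Tor^{\Lambda_c}_i(k,V) = t_i$ for all $i \ge 1$.
\end{enumerate}
In passing from $(2)$ to $(1)$, one can take $R$ and $M$ to depend only on $k$ and $c$.
\end{thm}

The implication $(1) \Rightarrow (2)$ is a form of the known passage from complete intersections to exterior algebras (see \cite{AB} and \cite{AI-2}). Our contribution is the converse. The dg modules which arise directly from an Artinian ring have Euler characteristic zero, by Serre's vanishing theorem. Theorem~\ref{thm:Intro-4} shows that this imposes no restriction on the sequence once the embedding dimension is allowed to grow.

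The modules $M$ and $N$ play very different roles in our construction. In particular, we do not decide whether $\Ext^1_R(M,M) = 0$ forces $M$ to be free, nor whether Tor is rigid in embedding dimensions two, three and four.

\subsection{Outline of the proofs}
In \S\ref{sec:Hankel}, we write down a complete intersection $P$ of positive dimension which contains two complementary linear spaces, with coordinate rings $L$ and $X$. This modifies the example of \cite{BJ} in such a way that the second linear space meets the singular locus only at the origin. Twisting $X$ by a dg module over an exterior algebra produces a complex whose Tor with $L$ is prescribed.

The next step is to replace this complex by one of finite length. In the singularity category of $P$, the module $X$ is only a direct summand of a module of finite length. We show in \S\ref{sec:FL} that every extension of $X$ by $X[1]$ is itself of finite length. The argument is the one behind Thomason's classification of dense subcategories \cite{Thomason}. It is related to the use of $K$-theory by Levine \cite{Levine} and Roberts--Srinivas \cite{RS} to explain the example of Dutta, Hochster and McLaughlin \cite{DHM}.

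Such a replacement may change ordinary Tor in low degrees. We control it in \S\ref{sec:Tate} by means of Tate homology. In \S\ref{sec:Main}, we divide $P$ by a system of parameters and obtain the realization theorem. Its applications occupy \S\ref{sec:App}, and the graded case is treated in \S\ref{sec:Graded}.

\section*{Notations}
Throughout, $k$ is an arbitrary field. An \emph{Artinian complete intersection over $k$} is a non-zero Artinian ring of the form $k[[u_1, \ldots, u_e]]/(f_1, \ldots, f_e)$ with $e \ge 1$. Modules over commutative rings are finitely generated unless we say otherwise, and $\ell$ denotes length. The \emph{complexity} of a module is the least $r \ge 0$ such that its $i$-th Betti number is $O(i^{r-1})$.

Complexes are graded homologically, with $Y[1]_i = Y_{i-1}$. For a Noetherian local ring $A$, we let $\Db(A)$ be the bounded derived category of $A$-modules. Its Verdier quotient by the perfect complexes is the singularity category $\Dsg(A)$. Koszul complexes are denoted by $\Kos$. We write $\Lambda_c = \Lambda(z_1, \ldots, z_c)$, with $|z_i| = 1$ and zero differential. A dg $\Lambda_c$-module is \emph{finite} if its total dimension over $k$ is finite.

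\section{The Hankel complete intersection}\label{sec:Hankel}
This section introduces the ring from which all our examples are obtained, and computes Tor over it for a family of complexes. We fix $c \ge 1$ and set $n = c+1$.

\subsection{The ring and its two linear subspaces}
Let $Q$ be the localization at the origin of $k[x_1, \ldots, x_n, y_1, \ldots, y_{2n-1}]$. We put
\[
g_i = \sum_{j=1}^n x_j\, y_{i+j-1} \quad (1 \le i \le n), \qquad P = Q/(g_1, \ldots, g_n),
\]
and let $\fm$ be the maximal ideal of $P$. Since each $g_i$ is bilinear, the rings
\[
L = Q/(x_1, \ldots, x_n) \quad \mbox{and} \quad X = Q/(y_1, \ldots, y_{2n-1})
\]
are $P$-modules.

\begin{lem}\label{lem:ring}
The following hold.
\begin{enumerate}
\item The sequence $g_1, \ldots, g_n$ is $Q$-regular, so that $\dim(P) = 2n-1$.
\item For every prime $\fp \neq \fm$, the $P_\fp$-module $X_\fp$ has finite projective dimension.
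\item $L$ is a maximal Cohen--Macaulay $P$-module and $\Hom_P(L,P) \simeq L$.
\end{enumerate}
\end{lem}
\begin{proof}
The matrix $(\partial g_i/\partial y_l)$ has entries $x_{l-i+1}$, where $x_j = 0$ for $j \notin [1,n]$. Consider a point of $\mathbb{A}^{3n-1}_k$ with $x \neq 0$, and let $j$ be the least index such that $x_j \neq 0$ there. The columns $j, \ldots, j+n-1$ then form a triangular matrix with $x_j$ on the diagonal. Hence the matrix has rank $n$ wherever $x \neq 0$.

It follows that the zero scheme of the $g_i$ is smooth of dimension $2n-1$ away from $\{x = 0\}$. The linear space $\{x=0\}$ also has dimension $2n-1$. This proves (1). A non-maximal prime in the support of $X$ does not contain all the $x_j$, so $P$ is regular at it. This proves (2).

Finally, $L$ is a regular quotient of the Gorenstein ring $P$, of the same dimension. It is therefore maximal Cohen--Macaulay, and $\Hom_P(L,P)$ is its canonical module, which is free of rank one over $L$.
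\end{proof}

\subsection{Twisting by dg modules}\label{sec:twist}
Let $K = Q\langle z_1, \ldots, z_n \mid dz_i = g_i \rangle$ be the Koszul dg algebra. By Lemma~\ref{lem:ring}(1), the augmentation $K \to P$ is a quasi-isomorphism. Restriction of scalars thus identifies $\Db(P)$ with the derived category of dg $K$-modules having finitely generated total homology. This identification respects perfect objects and derived tensor products, and we use it freely, as in \cite{AB} and \cite{AI-2}.

Let $Y$ be a dg $K$-module and let $W$ be a finite dg $\Lambda_n$-module. We make the complex $Y \otimes_k W$ into a dg $K$-module by letting $Q$ act on the first factor and setting
\begin{equation}\label{eqn:twist}
z_i(m \otimes w) = z_i m \otimes w + (-1)^{|m|}\, m \otimes z_i w.
\end{equation}
This is restriction along the map of dg algebras $K \to K \otimes_k \Lambda_n$ which sends $z_i$ to $z_i \otimes 1 + 1 \otimes z_i$. The same rule defines the tensor product of two dg $\Lambda_n$-modules, and we have $(Y \otimes_k W) \otimes_k W' = Y \otimes_k (W \otimes_k W')$.

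\begin{lem}\label{lem:twist}
The functor $- \otimes_k W$ induces endofunctors of $\Db(P)$ and of $\Dsg(P)$.
\end{lem}
\begin{proof}
The functor preserves quasi-isomorphisms and cones because $k$ is a field. Filter $W$ by the powers of the ideal $(z_1, \ldots, z_n)$. The subquotients are finite complexes of vector spaces on which the $z_i$ act as zero. Hence $Y \otimes_k W$ lies in the triangulated subcategory generated by $Y$. In particular, it has finitely generated homology if $Y$ does, and it is perfect if $Y$ is.
\end{proof}

\subsection{The resolution of $L$}\label{sec:res}
Following Tate \cite{Tate}, we adjoin to $K$ exterior variables $e_1, \ldots, e_n$ of degree one and divided power variables $t_1, \ldots, t_n$ of degree two:
\[
E = K\langle e, t \rangle, \qquad de_j = x_j, \qquad dt_i = z_i - \sum_{j=1}^n y_{i+j-1}\, e_j.
\]
We also write $\Lambda_n\langle t \rangle$, with $dt_i = z_i$, for the standard semifree resolution of $k$ over $\Lambda_n$.

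\begin{prop}\label{prop:Tor}
The augmentation $E \to L$ is a semifree resolution over $K$. The Poincar\'e series of $L$ over $P$ is $(1-q)^{-n}$. For every finite dg $\Lambda_n$-module $W$, there are $k$-linear isomorphisms
\[
\Tor^P_i(L, X \otimes_k W) \simeq \Tor^{\Lambda_n}_i(k, W) \qquad (i \in \mathbb{Z}).
\]
\end{prop}
\begin{proof}
The elements $z'_i = z_i - \sum_j y_{i+j-1} e_j$ are cycles. Using them as exterior variables in place of the $z_i$, we get
\[
E \simeq \Kos(x; Q) \otimes_k \Lambda(z'_1, \ldots, z'_n)\langle t \mid dt_i = z'_i \rangle.
\]
The first factor resolves $L$ and the second has homology $k$. This proves the first assertion. The complex $E \otimes_K k$ has zero differential, so the Poincar\'e series is $(1+q)^n/(1-q^2)^n = (1-q)^{-n}$.

On $X \otimes_k W$, the $y_l$ act as zero and the $z_i$ act through $W$ alone. We therefore have an isomorphism of complexes
\begin{equation}\label{eqn:split}
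E \otimes_K (X \otimes_k W) \simeq \Kos(x; X) \otimes_k \big(\Lambda_n\langle t \rangle \otimes_{\Lambda_n} W\big).
\end{equation}
Since $x_1, \ldots, x_n$ is a regular system of parameters of $X$, the first factor has homology $k$. The last assertion follows.
\end{proof}

\section{Objects of finite length in the singularity category}\label{sec:FL}
Let $\sF \subset \Dsg(P)$ be the full subcategory of objects which are isomorphic to a complex whose total homology has finite length. We show here that $\sF$ contains every extension of $X$ by $X[1]$.

\subsection{Cones and direct summands}
The next two lemmas are special cases of results of Orlov \cite{Orlov} and Schoutens \cite{Schoutens}. We include the short proofs.

\begin{lem}\label{lem:triang}
$\sF$ is a triangulated subcategory of $\Dsg(P)$.
\end{lem}
\begin{proof}
It is closed under shifts. Let $\phi \colon Y \to Y'$ be a morphism in $\Dsg(P)$ between complexes with homology of finite length. Write $\phi = \sigma^{-1} \alpha$, where $\alpha \colon Y \to Z$ is a morphism in $\Db(P)$ and
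\[
C \xrightarrow{\beta} Y' \xrightarrow{\sigma} Z \to C[1]
\]
is a distinguished triangle with $C$ perfect.

Let $a_1, \ldots, a_m$ generate $\fm$. The module $\Hom_{\Db(P)}(C,Y')$ has finite length, so $a_1^r \beta = 0$ for some $r$. Hence $\beta$ factors through the perfect complex $C \otimes_P \Kos(a_1^r; P)$. Repeating this with $a_2, \ldots, a_m$, we factor $\beta$ through a map $\beta' \colon C' \to Y'$, where $C'$ is perfect with homology of finite length.

Let $\sigma' \colon Y' \to Z'$ be the cone of $\beta'$. Then $Z'$ has homology of finite length and $\sigma'$ is invertible in $\Dsg(P)$. As $\sigma' \beta = 0$, we have $\sigma' = \rho \sigma$ for some $\rho \colon Z \to Z'$ in $\Db(P)$. It follows that $\sigma' \phi = \rho \alpha$. The cone of $\phi$ is thus isomorphic to that of $\rho\alpha \colon Y \to Z'$, which has homology of finite length.
\end{proof}

\begin{lem}\label{lem:summand}
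In $\Dsg(P)$, the module $X$ is a direct summand of a module of finite length.
\end{lem}
\begin{proof}
Let $Z$ be the $d$-th syzygy of $X$, where $d = \dim(P)$, so that $X \simeq Z[d]$ in $\Dsg(P)$. By Lemma~\ref{lem:ring}(2), $Z$ is free on the punctured spectrum. The class of a presentation $0 \to Z' \to P^b \to Z \to 0$ in $\Ext^1_P(Z,Z')$ is therefore killed by some power $\fm^r$. This means that multiplication on $Z$ by any element of $\fm^r$ factors through $P^b$. Hence $\fm^r$ acts as zero on $X$ in $\Dsg(P)$.

Set $X_j = X/(x_1^r, \ldots, x_j^r)X$. There are exact sequences
\[
0 \to X_{j-1} \xrightarrow{x_j^r} X_{j-1} \to X_j \to 0.
\]
If $X_{j-1}$ is a direct sum of shifts of $X$ in $\Dsg(P)$, then the first map is zero there, and $X_j \simeq X_{j-1} \oplus X_{j-1}[1]$. By induction, $X$ is a direct summand of $X_n$, which has finite length.
\end{proof}

\subsection{Extensions of $X$ by its shift}
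We now apply Thomason's argument \cite{Thomason} to remove the complementary summand.

\begin{prop}\label{prop:double}
Let $X[1] \to Y \to X \to X[2]$ be a distinguished triangle in $\Db(P)$. Then $Y$ is isomorphic in $\Dsg(P)$ to a bounded complex of $P$-modules of finite length.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:summand}, there is an object $X'$ such that $U = X \oplus X'$ lies in $\sF$. The cone of the endomorphism ${\rm id}_X \oplus 0$ of $U$ is $X' \oplus X'[1]$. This object lies in $\sF$ by Lemma~\ref{lem:triang}.

By hypothesis, $Y$ is the cone of a map $u \colon X[-1] \to X[1]$. The cone of $u \oplus 0 \colon U[-1] \to U[1]$ is $Y \oplus X' \oplus X'[1]$, which therefore lies in $\sF$ as well. Taking the cone of the inclusion of $X' \oplus X'[1]$ in this object, we conclude that $Y \in \sF$.

It remains to see that a complex with homology of finite length is quasi-isomorphic to a bounded complex of modules of finite length. Truncating its minimal injective resolution, we get a quasi-isomorphic bounded complex $J$ of Artinian modules, not necessarily finitely generated. Starting from the lowest degree, choose finitely generated submodules $B_i \subset J_i$ which contain cycles generating $H_i(J)$ and satisfy $d(B_i) = B_{i-1} \cap d(J_i)$. Each $B_i$ has finite length, and $B \to J$ is a quasi-isomorphism.
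\end{proof}

\section{Tate homology}\label{sec:Tate}
The functors $\Tor^P_i(L,-)$ are not defined on $\Dsg(P)$. We recall their stable version (see \cite{Buchweitz}) and find a range in which it agrees with them on the complexes $X \otimes_k W$.

\subsection{The comparison sequence}
Let $F$ and $F'$ be minimal free resolutions of $L$ and $\Hom_P(L,P)$ over $P$. Since $L$ is maximal Cohen--Macaulay and $P$ is Gorenstein, splicing $F$ with the dual of $F'$ gives an acyclic complex $T$ of finite free modules, with
\[
T_{\ge 0} = F \quad \mbox{and} \quad T_{<0} = \Hom_P(F',P)[-1].
\]
For a bounded complex $Y$, we put $\hT_i(Y) = H_i(T \otimes_P Y)$. This defines a homological functor on $\Db(P)$. It vanishes on perfect complexes, and hence descends to $\Dsg(P)$. The exact sequence $0 \to T_{<0} \to T \to T_{\ge 0} \to 0$ and Lemma~\ref{lem:ring}(3) give a natural exact sequence
\begin{equation}\label{eqn:Tate}
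\Ext^{-i-1}_P(L,Y) \to \hT_i(Y) \to \Tor^P_i(L,Y) \to \Ext^{-i}_P(L,Y).
\end{equation}
In particular, for every $P$-module $N$, we have
\begin{equation}\label{eqn:Tate-mod}
\hT_i(N) \simeq \Tor^P_i(L,N) \qquad (i \ge 1).
\end{equation}

\subsection{Tate homology of the twists of $X$}

\begin{prop}\label{prop:range}
Let $W$ be a finite dg $\Lambda_n$-module with $H_j(W) = 0$ for $j > w$. Then \eqref{eqn:Tate} and Proposition~\ref{prop:Tor} give a map
\[
\hT_i(X \otimes_k W) \to \Tor^{\Lambda_n}_i(k,W)
\]
which is injective for $i \ge w-n$ and bijective for $i > w-n$.
\end{prop}
\begin{proof}
The elements $x_1, \ldots, x_n$ annihilate $L$ and form an $X$-regular sequence. Hence $\Ext^p_P(L,X) = 0$ for $p < n$. The homology modules of $X \otimes_k W$ are $X \otimes_k H_j(W)$. This complex is therefore an iterated extension of objects $X[j]$ with $j \le w$, and we get
\[
\Ext^p_P(L, X \otimes_k W) = 0 \quad \mbox{for } p < n-w.
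\]
The left term of \eqref{eqn:Tate} thus vanishes for $i \ge w-n$, and the right term for $i > w-n$.
\end{proof}

\section{The realization theorem}\label{sec:Main}
We are now in a position to pass to dimension zero and to prove Theorem~\ref{thm:Intro-4}.

\subsection{Construction of $R$ and $M$}\label{sec:R}
We view $\Lambda(z_n)$ as a dg $\Lambda_n$-module on which $z_1, \ldots, z_c$ act as zero, and set
\[
Y_0 = X \otimes_k \Lambda(z_n).
\]
There is an exact sequence of dg $K$-modules $0 \to X[1] \to Y_0 \to X \to 0$. By Proposition~\ref{prop:double}, we can fix a bounded complex $B$ of $P$-modules of finite length and an isomorphism
\begin{equation}\label{eqn:B}
B \simeq Y_0 \quad \mbox{in } \Dsg(P).
\end{equation}
Choose elements $\theta_1, \ldots, \theta_{2n-1}$ in the square of the maximal ideal of $Q$ which annihilate every term of $B$ and form a system of parameters of $P$. We define
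\[
R = P/(\theta_1, \ldots, \theta_{2n-1}), \qquad M = L \otimes_P R = R/(x_1, \ldots, x_n).
\]
Then $R$ is an Artinian complete intersection over $k$ of embedding dimension $3n-1 = 3c+2$.

The sequence $\theta$ is regular on both $P$ and $L$, so $F \otimes_P R$ is a minimal free resolution of $M$. By Proposition~\ref{prop:Tor}, the complexity of $M$ is $n = c+1$. Combining this resolution with \eqref{eqn:Tate-mod}, we get for every $R$-module $N$
\begin{equation}\label{eqn:R-Tate}
\Tor^R_i(M,N) \simeq \Tor^P_i(L,N) \simeq \hT_i(N) \qquad (i \ge 1).
\end{equation}

\subsection{Modules with prescribed Tor}

\begin{thm}\label{thm:Main}
Let $R$ and $M$ be as in \S\ref{sec:R}. Let $V$ be a finite dg $\Lambda_c$-module with $H_j(V) = 0$ for $j > s$. Then there are an $R$-module $N$ and $k$-linear maps
\[
\Tor^R_i(M,N) \to \Tor^{\Lambda_c}_i(k,V) \qquad (i \ge 1)
\]
which are injective for $i \ge s-c$ and bijective for $i > s-c$.
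\end{thm}
\begin{proof}
We let $z_n$ act as zero on $V$ and put $W = \Lambda(z_n) \otimes_k V$. Then $W \simeq \Lambda_n \otimes_{\Lambda_c} V$, so that
\begin{equation}\label{eqn:W}
\Tor^{\Lambda_n}_i(k,W) \simeq \Tor^{\Lambda_c}_i(k,V) \quad \mbox{and} \quad H_j(W) = 0 \ \mbox{ for } j > s+1.
\end{equation}
By \eqref{eqn:B} and Lemma~\ref{lem:twist}, we have in $\Dsg(P)$
\[
B \otimes_k V \simeq Y_0 \otimes_k V = X \otimes_k W.
\]

We claim that $B \otimes_k V$ is isomorphic in $\Dsg(P)$ to an $R$-module. The elements $\theta_l$ annihilate $B \otimes_k V$, so it is a dg module over $\overline{K} = K/\theta K$. As $(\theta, g)$ is a $Q$-regular sequence, the augmentation $\overline{K} \to R$ is a quasi-isomorphism. Hence $B \otimes_k V$ is isomorphic, in the derived category of $\overline{K}$, to an object $B'$ of $\Db(R)$. The two composites $K \to \overline{K} \to R$ and $K \to P \to R$ agree. It follows that $B \otimes_k V \simeq B'$ in $\Db(P)$.

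Since $R$ is Artinian and Gorenstein, every object of $\Dsg(R)$ is isomorphic to a module \cite[Theorem~4.4.1]{Buchweitz}. Let $N$ be an $R$-module with $N \simeq B'$ in $\Dsg(R)$. The $P$-module $R$ has finite projective dimension, so restriction of scalars induces a functor $\Dsg(R) \to \Dsg(P)$. This proves the claim, and gives
\begin{equation}\label{eqn:N}
N \simeq X \otimes_k W \quad \mbox{in } \Dsg(P).
\end{equation}

By \eqref{eqn:R-Tate} and \eqref{eqn:N}, we have $\Tor^R_i(M,N) \simeq \hT_i(X \otimes_k W)$ for $i \ge 1$. We now apply Proposition~\ref{prop:range} with $w = s+1$, for which $w-n = s-c$, and use \eqref{eqn:W}.
\end{proof}

\subsection{The possible sequences of lengths}

\begin{thm}\label{thm:class}
Conditions $(1)$ and $(2)$ of Theorem~\ref{thm:Intro-4} are equivalent.
\end{thm}
\begin{proof}
All our rings have residue field $k$, so lengths are dimensions over $k$. The implication $(2) \Rightarrow (1)$ is then the case $s = c$ of Theorem~\ref{thm:Main}.

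Conversely, let $A = Q'/(f_1, \ldots, f_e)$ be Artinian, where $Q' = k[[u_1, \ldots, u_e]]$, and let $M'$ and $N'$ be $A$-modules. Put $K' = Q'\langle z_1, \ldots, z_e \mid dz_i = f_i \rangle$. Choose a semifree resolution $G \to M'$ over $K'$ whose basis lies in non-negative degrees and is finite in each degree. Then $G$ is a free resolution of $M'$ over $Q'$, and $G \otimes_{K'} A$ is a free resolution of $M'$ over $A$.

As the $f_i$ annihilate $N'$, the complex $V' = G \otimes_{Q'} N'$ is a dg $\Lambda_e$-module. It is bounded below, of finite dimension in each degree, and free as a graded $\Lambda_e$-module. It is therefore semifree, and we get
\[
\Tor^{\Lambda_e}_i(k,V') = H_i(k \otimes_{\Lambda_e} V') = H_i(G \otimes_{K'} N') = \Tor^A_i(M',N').
\]
Moreover, $H_j(V') = \Tor^{Q'}_j(M',N')$ vanishes for $j > e$. The quotient $V = V'/(V'_{>e} + dV'_{e+1})$ is thus a finite dg $\Lambda_e$-module quasi-isomorphic to $V'$. It satisfies $(2)$ with $c = e$.
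\end{proof}

\section{Gaps and growth of Tor}\label{sec:App}
We apply Theorem~\ref{thm:Main} to particular dg modules. Throughout this section, $R$ and $M$ are as in \S\ref{sec:R}. The resolution $\Lambda_r\langle t \rangle$ shows that, for $r \ge 1$, the group $\Tor^{\Lambda_r}_i(k,k)$ vanishes unless $i = 2j \ge 0$, and that
\begin{equation}\label{eqn:k}
\dim_k \Tor^{\Lambda_r}_{2j}(k,k) = \binom{j+r-1}{r-1}.
\end{equation}

\subsection{Failure of rigidity}

\begin{thm}\label{thm:gap}
There is an $R$-module $N$ such that
\[
\ell\big(\Tor^R_{c+1+2j}(M,N)\big) = \binom{j+c-1}{c-1} \qquad (j \ge 0)
\]
and $\Tor^R_i(M,N) = 0$ for all other $i \ge 1$.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:Main} to $V = k[c+1]$, with $s = c+1$. The maps given there are bijective for $i \ge 2$. For $i = 1$, the map is injective and its target is zero. The result now follows from \eqref{eqn:k}.
\end{proof}

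The groups $\Ext^i_R(M, \Hom_k(N,k))$ are dual to the groups $\Tor^R_i(M,N)$. The same pattern therefore occurs for Ext.

\subsection{The even and odd polynomials}

\begin{thm}\label{thm:poly}
Let $p_0$ and $p_1$ be integer-valued polynomials of degree less than $c$, each of which is zero or has positive leading coefficient. Then there is an $R$-module $N$ such that $\ell(\Tor^R_{2j+\epsilon}(M,N)) = p_\epsilon(j)$ for $\epsilon \in \{0,1\}$ and $j \gg 0$.
\end{thm}
\begin{proof}
For $0 \le r < c$ and $b \in \mathbb{Z}$, consider the dg module
\[
V_{r,b,\epsilon} = \big(\Lambda_c/(z_1, \ldots, z_{r+1})\big)[2b+\epsilon].
\]
It is induced from the $\Lambda_{r+1}$-module $k[2b+\epsilon]$. By \eqref{eqn:k}, its Tor with $k$ has dimension $\binom{j-b+r}{r}$ in degree $2j+\epsilon$ for $j \ge b$, and vanishes in the degrees of the other parity.

By taking direct sums and applying Theorem~\ref{thm:Main}, we are reduced to writing an integer-valued polynomial $p$ of degree $r < c$, with positive leading coefficient, as a sum of such binomial coefficients. The leading coefficient of $p$ is $m/r!$ for a positive integer $m$. If $r = 0$, there is nothing more to prove. If $r \ge 1$, then for $b \gg 0$ the polynomial $p(j) - m\binom{j-b+r}{r}$ has degree $r-1$ and positive leading coefficient. We conclude by induction on $r$.
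\end{proof}

\subsection{Prescribing the Ext module}
Let $\chi_1, \ldots, \chi_c$ be the cohomology operators \cite{Eisenbud} attached to the elements $g_1, \ldots, g_c$ of the regular sequence $(g,\theta)$ which defines $R$. We put $S = k[\chi_1, \ldots, \chi_c]$, with each $\chi_i$ in cohomological degree two. The ring $S$ also acts on $\Lambda_c\langle t \rangle$, by $\chi_i = \partial/\partial t_i$, and hence on $\Ext^*_{\Lambda_c}(k,-)$.

We use the following consequence of the Bernstein--Gelfand--Gelfand correspondence for dg modules \cite[Theorem~7.4]{ABIM}: every finitely generated graded $S$-module is isomorphic to $\Ext^*_{\Lambda_c}(k,V')$ for some dg module $V'$ with finite-dimensional total homology. Truncating a minimal semifree resolution, we may take $V'$ to be finite.

\begin{thm}\label{thm:Ext}
For every finitely generated graded $S$-module $G$, there are an $R$-module $N'$ and an integer $i_0$ such that $\Ext^{\ge i_0}_R(M,N') \simeq G^{\ge i_0}$ as graded $S$-modules.
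\end{thm}
\begin{proof}
Choose $V'$ as above and put $V = \Hom_k(V',k)$. Then $G$ is the graded dual of $\Tor^{\Lambda_c}_*(k,V)$. Let $W$ and $N$ be as in the proof of Theorem~\ref{thm:Main}.

The derivations $\partial_i = \partial/\partial t_i$ are $K$-linear chain endomorphisms of $E$ of degree $-2$. They act naturally on $\Tor^P_*(L,-)$. The isomorphism \eqref{eqn:N} is represented by maps in $\Db(P)$ with perfect cones, and these induce isomorphisms on $\Tor^P_*(L,-)$ in large degrees. Together with \eqref{eqn:split} and \eqref{eqn:W}, this shows that $\Tor^R_*(M,N) \simeq \Tor^{\Lambda_c}_*(k,V)$ in large degrees, compatibly with $\partial_1, \ldots, \partial_c$.

It remains to identify these operators on the left. The free resolution $E \otimes_K R$ of $M$ lifts to the free $Q$-module $Q\langle e,t \rangle$, with the derivation $\tilde{d}$ given by $\tilde{d}e_j = x_j$ and $\tilde{d}t_i = -\sum_j y_{i+j-1}e_j$. We have $\tilde{d}^2 = -\sum_i g_i \partial_i$. By the definition of the cohomology operators, $\chi_i$ is therefore induced by $-\partial_i$. Changing the signs of all the $\chi_i$ does not change the isomorphism class of a graded $S$-module. We can thus take $N' = \Hom_k(N,k)$.
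\end{proof}

\section{The graded case}\label{sec:Graded}
We finish by proving Theorem~\ref{thm:Intro-2}. In place of $Y_0$, we use the split extension of $X$ by $X[1]$, with both copies of $X$ generated in the same internal degree.

\begin{thm}\label{thm:graded}
For every $c \ge 1$, there are a standard graded Artinian complete intersection $R$ over $k$ of embedding dimension $3c+2$, a graded cyclic module $M$ of complexity $c+1$ and a graded module $N$ such that $\Tor^R_i(M,N) = 0$ for $1 \le i \le c$ and
\[
\ell\big(\Tor^R_{c+1+2j}(M,N)\big) = \ell\big(\Tor^R_{c+2+2j}(M,N)\big) = \binom{j+c}{c} \qquad (j \ge 0).
\]
\end{thm}
\begin{proof}
We first work with the standard graded ring $k[x,y]/(g)$, and with graded modules and maps of degree zero. The proofs of Lemmas~\ref{lem:triang} and \ref{lem:summand}, and the last paragraph of the proof of Proposition~\ref{prop:double}, apply with all choices made homogeneous. The only difference is the appearance of twists: the splitting in Lemma~\ref{lem:summand} now reads $X_j \simeq X_{j-1} \oplus X_{j-1}(-r)[1]$.

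There is thus an object $X \oplus X'$ in the graded version of $\sF$. The cone of its endomorphism $0 \oplus {\rm id}_{X'}$ is $X \oplus X[1]$. It follows that $X[n] \oplus X[n+1]$ is isomorphic, in the graded singularity category, to a bounded complex $B$ of graded modules of finite length.

Let $\theta$ be a homogeneous system of parameters, of degrees at least two, which annihilates $B$. Define $R$ and $M$ from $\theta$ as in \S\ref{sec:R}, so that \eqref{eqn:R-Tate} holds. Since $R$ is self-injective, taking graded syzygies and cosyzygies replaces $B$ by a graded $R$-module $N$, modulo perfect complexes. After localizing at the origin, we get
\[
N \simeq X \otimes_k W \quad \mbox{in } \Dsg(P), \qquad \mbox{where } W = k[n] \oplus k[n+1].
\]
By \eqref{eqn:R-Tate} and Proposition~\ref{prop:range} with $w = n+1$, the map $\Tor^R_i(M,N) \to \Tor^{\Lambda_n}_i(k,W)$ is injective for $i = 1$ and bijective for $i \ge 2$. Its target vanishes for $i < n = c+1$, and is given by \eqref{eqn:k} in the remaining degrees.
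\end{proof}

\begin{remk}\label{remk:graded}
The pattern of Theorem~\ref{thm:gap} does not occur for graded modules over a standard graded Artinian complete intersection $R$. Indeed, the Hilbert series satisfy
\[
\sum_{i \ge 0} (-1)^i H_{\Tor^R_i(M,N)}(q) = \frac{H_M(q) H_N(q)}{H_R(q)},
\]
and the zeros of $H_R$ are roots of unity different from $1$. The series on the left therefore converges for $0 < q < 1$ and stays bounded as $q \to 1$. If the Tor groups of one parity vanish in large degrees, then this series differs, up to sign, from a Laurent polynomial by the sum of the Hilbert series of the remaining Tor groups. Only finitely many of those can then be non-zero.
\end{remk}

\end{document}
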